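\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\KdV}{\mathrm{KdV}}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{A short variational proof of the existence of solitary waves\\ for a Whitham--Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinvay and Nilsson \cite{DN} obtained solitary waves of a Whitham--Boussinesq system as constrained minimizers of a functional with a non-local nonlinearity. We give a short, self-contained proof of their theorem, under weaker assumptions on the Fourier multiplier. We minimize the quotient of the functional by the constraint over a ball. An algebraic identity shows that a minimizing sequence, centred at its lowest points, has a non-zero weak limit. That limit is a minimizer, and one differentiation places it on the boundary of the ball. No concentration-compactness, commutator estimate or kernel estimate is needed. We also reprove the KdV asymptotics of the minimizers, with the error $q^{1/6}$ improved to $q^{2/3}$.
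\end{abstract}

\section{Introduction}

\subsection{Motivation and background}

This note concerns the system
\begin{equation}\label{system}
K\eta_t+Kv_x+(\eta v)_x=0,\qquad Kv_t+\eta_x+vv_x=0,
\end{equation}
in which $\eta$ is a surface elevation, $v$ is a velocity and $K$ is a Fourier multiplier. The symbol
\begin{equation}\label{k}
k(\xi)=\xi/\tanh\xi
\end{equation}
gives the fully dispersive water wave model of \cite{DDK}, and the symbol $1+b\xi^2$, $b>0$, gives one of the Boussinesq systems of \cite{BCS}. We look for solitary waves, that is, solutions which depend only on $x+ct$ and vanish at infinity.

Dinvay and Nilsson \cite{DN} constructed such waves for a class of multipliers containing both examples. They used the concentration-compactness principle of Lions \cite{Lions}, as had been done for the Whitham equation in \cite{EGW}, for other bidirectional models in \cite{DNW,NW} and for rough symbols in \cite{Maehlen}. The same principle was later applied to Coifman--Meyer nonlinearities in \cite{Marstrander}. Much of the work in \cite{DN} is spent on localizing non-local terms. Vanishing is excluded by a Kato--Ponce estimate and a decomposition of a convolution kernel, and dichotomy by cut-offs, commutator estimates and strict subadditivity.

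Dinvay \cite{Dinvay} subsequently found small solitary waves by the implicit function theorem, following Stefanov and Wright \cite{SW}. That approach needs a symbol with several derivatives and a non-degenerate extremum at the origin, and it does not address the minimization problem. It therefore does not recover the theorem of \cite{DN}.

Our aim is to prove the whole of that theorem by elementary means. The general devices we use are known. Translating a minimizing sequence and splitting off its weak limit is the method of Lieb and Br\'ezis \cite{BL,Lieb83}, surveyed in \cite{Sabin}. Energy-to-charge quotients, together with such a splitting, are central to the work of Benci and Fortunato \cite{BF}, and monotonicity of the quotient is exploited in \cite{BS}. Minimization over a ball in place of a sphere appears in \cite{Lieb77,BM}. The functional, the use of a long wave as a test function, and the comparison of $q^{1+\beta}$ with $q^2$ in Section~\ref{sec-near} come from \cite{DN}. What we add is a formulation in which each step reduces to expanding a square.

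\subsection{The minimization problem}

All functions of $x$ are real-valued and all function spaces are taken over $\R$. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $L^2$, and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. The notation $f\lesssim g$ means $f\le Cg$, where $C$ depends only on the multiplier and on the Sobolev index involved, and $f\simeq g$ means $f\lesssim g\lesssim f$.

\begin{definition}[Admissible Fourier multipliers]\label{admissible}
A Fourier multiplier $L$ with a real, even, measurable symbol $m$ is called admissible if $m_0:=m(0)>0$ and there are $s>1/2$, $s'>1$ and $C_0>0$ such that
\begin{align}
m_0\le m(\xi)&\simeq\langle\xi\rangle^s &&\text{for }\xi\in\R,\label{m1}\\
m(\xi)-m_0&\le C_0|\xi|^{s'} &&\text{for }|\xi|\le1.\label{m2}
\end{align}
\end{definition}

Every multiplier allowed by \cite[Definition 1.1]{DN} is admissible in this sense, with the same $s$ and $s'$. We have dropped the uniform continuity of $m(\xi)/\langle\xi\rangle^s$, the strictness of the minimum at $\xi=0$, and both integrability conditions on the kernel of $L^{-1/2}$.

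As in \cite{DN}, for $u\in H^{s/2}$ put
\[
\mathcal E(u)=\frac12\int_\R\Big(L^{1/2}u+\frac12(L^{-1/2}u)^2\Big)^2\dx,
\qquad
\mathcal Q(u)=\frac12\int_\R u^2\dx,
\]
and let $D_q$ be the set of minimizers of $\mathcal E$ over $U_q=\{u\in H^{s/2}:\mathcal Q(u)=q\}$. The main result is \cite[Theorem 1.2]{DN}, for the larger class of multipliers.

\begin{theorem}\label{main}
Let $L$ be admissible and $\beta=s'/(2s'-1)$. There are $q_0,D>0$ such that $D_q\ne\emptyset$ for all $q\in(0,q_0)$. Every $u\in D_q$ satisfies $\norm u_{H^{s/2}}^2\lesssim q$ and solves
\begin{equation}\label{EL-u}
\lambda u+L^{-1/2}\frac{(L^{-1/2}u)^3}{2}+L^{-1/2}\big((L^{1/2}u)(L^{-1/2}u)\big)+L^{1/2}\frac{(L^{-1/2}u)^2}{2}+Lu=0
\end{equation}
with a Lagrange multiplier $\lambda$ such that
\begin{equation}\label{lambda}
\frac{m(0)}2<-\lambda<m(0)-Dq^\beta .
\end{equation}
\end{theorem}

Each minimizer gives a solitary wave of \eqref{system}, with $K=L$, through
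\begin{equation}\label{physical}
c=-(-\lambda)^{-1/2},\qquad v_u=cL^{-1/2}u,\qquad
\eta_u=-c^2\Big(L^{1/2}u+\frac12(L^{-1/2}u)^2\Big).
\end{equation}
The companion result \cite[Theorem 1.3]{DN} compares these waves with the KdV soliton
\[
\psi_{\KdV}(x)=-\lambda_0\sech^2\big(\tfrac12\sqrt{3\lambda_0}\,x\big),\qquad\lambda_0=3/\sqrt[3]{16}.
\]
It has the error $q^{1/6}$ for the profiles, in Sobolev norms of order at most $3/2$, and the error $q^{5/6}$ for $\lambda$. We prove it in the following sharper form.

\begin{theorem}\label{long-wave}
Let $L=K$ have the symbol \eqref{k}. There is $q_0>0$ such that for every $q\in(0,q_0)$ and $u\in D_q$ one can find a translate $\psi$ of $\psi_{\KdV}$ with
\[
\norm{q^{-2/3}u(q^{-1/3}\cdot)-\psi}_{H^r}\lesssim q^{2/3}\qquad\text{for all }r\ge0.
\]
The same estimate holds with $-\eta_u$ or $-v_u$ in place of $u$. Moreover, $\norm u_{H^r}^2\lesssim q$ for all $r\ge0$, and $\lambda=-1+\lambda_0q^{2/3}+\mathcal O(q^{4/3})$.
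\end{theorem}

Let us outline the proof of Theorem~\ref{main}. We work with the normalized velocity $w=L^{-1/2}u$. By \eqref{m1} it ranges over $H^s$, so it is continuous and vanishes at infinity. Set
\[
F(w)=Lw+\tfrac12w^2,\qquad E(w)=\tfrac12\norm{F(w)}^2,\qquad Q(w)=\tfrac12(w,Lw).
\]
Then $E(w)=\mathcal E(u)$ and $Q(w)=\mathcal Q(u)$, and both are translation invariant. We replace the constrained problem by
\begin{equation}\label{quotient}
\mu_q=\inf_{w\in B_q}R(w),\qquad R=\frac EQ,\qquad B_q=\{w\in H^s:0<Q(w)\le q\}.
\end{equation}
The key inequality is $R(w)\ge m_0+\inf w$. Since $\mu_q<m_0$, it forces a minimizing sequence to have troughs of a fixed depth, and centring these gives a non-zero weak limit. The functional $E-\mu_qQ$ is non-negative on the entire ball, so whatever escapes to infinity can be discarded, and the limit is a minimizer. Finally, $R(tw)$ has negative derivative at $t=1$, which forces $Q(w)=q$.

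The condition $s>1/2$ enters through the embeddings $H^{s/2}\hookrightarrow L^4$ and $H^s\hookrightarrow L^\infty$. The bound \eqref{m2} is used for the test function, and $s'>1$ gives $\beta<1$, which fixes the sign of the derivative. Sections~\ref{sec-tech}--\ref{sec-ex} contain the complete proof of Theorem~\ref{main}, and Section~\ref{sec-long} is needed only for Theorem~\ref{long-wave}. Neither proof invokes a result from the papers cited above.

\section{Technical results}\label{sec-tech}

We begin with the basic bounds.

\begin{lemma}\label{bounds}
For $w\in H^s$,
\begin{gather}
m_0\norm w^2\le2Q(w)\le m_0^{-1}\norm{Lw}^2,\qquad\norm{w^2}\lesssim Q(w),\label{b1}\\
\norm w_{L^\infty}\lesssim\norm w_{H^s}\lesssim\sqrt{E(w)}+Q(w).\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
The first two inequalities follow from $m\ge m_0$ and Plancherel's theorem. Since $s/2>1/4$, we have $\norm{w^2}=\norm w_{L^4}^2\lesssim\norm w_{H^{s/2}}^2\simeq Q(w)$. Lastly, $\norm w_{L^\infty}\lesssim\norm w_{H^s}\simeq\norm{Lw}\le\norm{F(w)}+\frac12\norm{w^2}$.
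\end{proof}

The next identity will serve both to evaluate a test function and to locate a minimizing sequence. Write $M=L-m_0$, a non-negative operator.

\begin{lemma}\label{identity}
For $w\in H^s\setminus\{0\}$,
\begin{equation}\label{square}
2E(w)-2m_0Q(w)=m_0\int_\R w^3\dx+m_0(w,Mw)+\norm{Mw+\tfrac12w^2}^2,
\end{equation}
and consequently
\begin{equation}\label{trough}
R(w)\ge m_0+\inf_\R w.
\end{equation}
\end{lemma}

\begin{proof}
Expand the squared norm of $F(w)=m_0w+(Mw+\frac12w^2)$ and subtract $2m_0Q(w)=m_0^2\norm w^2+m_0(w,Mw)$. This gives \eqref{square}. As $\inf w\le0$, the right-hand side of \eqref{square} is at least $m_0\norm w^2\inf w\ge2Q(w)\inf w$. Now divide by $2Q(w)$.
\end{proof}

We also need a splitting of Br\'ezis--Lieb type.

\begin{lemma}\label{splitting}
If $w\in H^s$ and $z_n\rightharpoonup0$ in $H^s$, then
\[
Q(w+z_n)=Q(w)+Q(z_n)+o(1),\qquad E(w+z_n)=E(w)+E(z_n)+o(1).
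\]
\end{lemma}

\begin{proof}
The first formula holds because $(Lw,z_n)\to0$. Point evaluations are continuous on $H^s$, so the $z_n$ tend to zero pointwise, and they are uniformly bounded. By dominated convergence, $\norm{fz_n}\to0$ for every $f\in L^2$. In the identity
\[
F(w+z_n)=F(w)+F(z_n)+wz_n
\]
the last term therefore tends to zero in $L^2$. The other two are bounded in $L^2$, and since $Lz_n\rightharpoonup0$ in $L^2$,
\[
(F(w),F(z_n))=(F(w),Lz_n)+\tfrac12(F(w)z_n,z_n)\to0.
\]
Taking squared norms gives the second formula.
\end{proof}

\section{Near minimizers}\label{sec-near}

We first show that the infimum \eqref{quotient} lies below $m_0$.

\begin{proposition}\label{gap}
There are $D>0$ and $q_0\in(0,1)$ such that $0\le\mu_q<m_0-Dq^\beta$ for $q\in(0,q_0)$.
\end{proposition}

\begin{proof}
Clearly $\mu_q\ge0$. Let $\varphi$ be the negative multiple of $x^{-2}\sin^2(x/2)$ for which $\int\varphi^3\dx=-(C_0+2)\norm\varphi^2$. Its Fourier transform is supported in $[-1,1]$. For $0<\alpha<1$ put $\delta=\alpha^{s'}$ and $w(x)=\delta\varphi(\alpha x)$. On the support of $\widehat w$ we have $0\le m-m_0\le C_0\delta$, by \eqref{m2}. Thus
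\[
\int_\R w^3\dx=-(C_0+2)\delta\norm w^2,\qquad
\norm{Mw}\le C_0\delta\norm w,\qquad
\norm{w^2}\lesssim\delta\norm w,
\]
and $2Q(w)=(m_0+\mathcal O(\delta))\norm w^2$. For small $\alpha$, identity \eqref{square} gives
\[
R(w)-m_0\le\frac{-2m_0\delta+\mathcal O(\delta^2)}{m_0+\mathcal O(\delta)}<-\delta.
\]
Also $Q(w)\le C_1\alpha^{2s'-1}$ with $C_1=\frac12(m_0+C_0)\norm\varphi^2$. Given a small $q$, choose $\alpha$ so that $C_1\alpha^{2s'-1}=q$. Then $w\in B_q$ and $\delta=Dq^\beta$ with $D=C_1^{-\beta}$.
\end{proof}

Call $w\in B_q$ a \emph{near minimizer} if $R(w)<m_0-Dq^\beta$.

\begin{proposition}\label{near}
If $q_0$ is small enough and $q\in(0,q_0)$, then every near minimizer satisfies
\[
\norm w_{H^s}^2\lesssim q,\qquad\min_\R w<-Dq^\beta,\qquad(F(w),w^2)<0.
\]
\end{proposition}

\begin{proof}
The first claim follows from \eqref{b2} and $E(w)\le m_0q$. The second follows from \eqref{trough}, since a negative infimum of $w$ is attained. For the third, expand the squared norm of $Lw=F(w)-\frac12w^2$ and use \eqref{b1}:
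\begin{align*}
(F(w),w^2)&=2E(w)-\norm{Lw}^2+\tfrac14\norm{w^2}^2\\
&\le2E(w)-2m_0Q(w)+CQ(w)^2\le Q(w)\,(-2Dq^\beta+Cq).
\end{align*}
This is negative for small $q$, because $\beta<1$.
\end{proof}

\section{Existence of minimizers}\label{sec-ex}

Fix $q\in(0,q_0)$, with $q_0$ as in Proposition~\ref{near}.

\begin{proposition}\label{existence}
The infimum $\mu_q$ is attained at some $w$ with $Q(w)=q$.
\end{proposition}

\begin{proof}
By Proposition~\ref{gap} there are near minimizers $w_n$ with $R(w_n)\to\mu_q$. By Proposition~\ref{near} they are bounded in $H^s$ and can be translated so that $w_n(0)<-Dq^\beta$. Along a subsequence, $w_n\rightharpoonup w$ in $H^s$. Then $w(0)\le-Dq^\beta$, so $Q(w)>0$.

Put $z_n=w_n-w$. Lemma~\ref{splitting} gives $Q(w)+Q(z_n)\le q+o(1)$. Hence $w\in B_q$, and $Q(z_n)<q$ for large $n$. By the definition of $\mu_q$, the functional $G=E-\mu_qQ$ is non-negative wherever $Q\le q$. Using Lemma~\ref{splitting} again,
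\[
0\le G(w)=G(w_n)-G(z_n)+o(1)\le q\,(R(w_n)-\mu_q)+o(1)\to0.
\]
Thus $R(w)=\mu_q$. Finally, by Proposition~\ref{near},
\[
\frac{\mathrm d}{\mathrm dt}R(tw)\Big|_{t=1}
=\frac{\mathrm d}{\mathrm dt}\frac{\norm{Lw+\frac t2w^2}^2}{2Q(w)}\Big|_{t=1}
=\frac{(F(w),w^2)}{2Q(w)}<0.
\]
If $Q(w)<q$, then for $t$ slightly larger than $1$ we would have $tw\in B_q$ and $R(tw)<\mu_q$. Hence $Q(w)=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
On the set $\{Q=q\}$ we have $E=qR\ge q\mu_q$, and equality occurs by Proposition~\ref{existence}. So $D_q\ne\emptyset$. Let $u$ be any element of $D_q$ and $w=L^{-1/2}u$. Then $R(w)=\mu_q$, so $w$ is a near minimizer and $\norm u_{H^{s/2}}^2\simeq\norm w_{H^s}^2\lesssim q$.

The functionals $E$ and $Q$ are continuous polynomials on $H^s$, and $\mathrm dQ(w)w=2q\ne0$. The Lagrange multiplier rule gives $\lambda\in\R$ such that
\begin{equation}\label{weak}
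(F(w),Lh+wh)+\lambda(Lw,h)=0\qquad\text{for all }h\in H^s.
\end{equation}
In other words,
\begin{equation}\label{EL-w}
LF(w)+wF(w)+\lambda Lw=0\qquad\text{in }H^{-s},
\end{equation}
and applying $L^{-1/2}$ yields \eqref{EL-u}. Taking $h=w$ in \eqref{weak}, and writing $Lw+w^2=F(w)+\frac12w^2$, we find
\[
-\lambda=R(w)+\frac{(F(w),w^2)}{4q}.
\]
The last term is negative, so $-\lambda<R(w)<m_0-Dq^\beta$. On the other hand, \eqref{trough} and Lemma~\ref{bounds} give
\[
-\lambda\ge m_0-\norm w_{L^\infty}-\frac{\norm{F(w)}\,\norm{w^2}}{4q}\ge m_0-C\sqrt q,
\]
which exceeds $m_0/2$ if $q_0$ is small. This proves \eqref{lambda}.
\end{proof}

To see that \eqref{physical} is a solitary wave, note that $v_u=cw$, $\eta_u=-c^2F(w)$ and $\lambda=-1/c^2$. Equation \eqref{EL-w} and the definition of $F$ then read
\[
cL\eta_u+Lv_u+\eta_uv_u=0,\qquad cLv_u+\eta_u+\tfrac12v_u^2=0,
\]
which is \eqref{system} for a travelling wave, integrated once. Both profiles vanish at infinity, because $w$ and $F(w)=-\lambda w-L^{-1}(wF(w))$ belong to $H^s$.

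\section{Long wave approximation}\label{sec-long}

We now take $L=K$ with the symbol \eqref{k}, so that $m_0=s=1$, $s'=2$ and $\beta=2/3$. The plan is to show that a rescaled minimizer almost solves the KdV profile equation, and to compare it with the soliton that has the same trough.

Put $\eps=q^{1/3}$. Let $K_\eps$ be the multiplier with symbol $k(\eps\xi)$, and let $P_\eps=\eps^{-2}(K_\eps^2-K_\eps)$. We have $k\simeq\langle\xi\rangle$, $k>1$ for $\xi\ne0$, and $k=1+\xi^2/3+\mathcal O(\xi^4)$ near zero. Therefore, on all of $\R$,
\[
0\le k^{1/2}-1\le k-1\le k^2-k\simeq\xi^2,\qquad|k^2-k-\xi^2/3|\lesssim\xi^4.
\]
It follows, uniformly in $\eps\le1$, that $K_\eps\colon H^{r+1}\to H^r$ is bounded, that the symbol of $P_\eps$ is comparable to $\xi^2$, and that
\begin{equation}\label{operators}
\norm{(K_\eps^{1/2}-1)f}_{H^r}+\norm{(K_\eps-1)f}_{H^r}+\norm{P_\eps f+\tfrac13f''}_{H^r}\lesssim\eps^2\norm f_{H^{r+4}}.
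\end{equation}

For $u\in D_q$ and $w=K^{-1/2}u$, define $W$ and $\Lambda$ by
\[
w(x)=\eps^2W(\eps x),\qquad\lambda=-1+\eps^2\Lambda.
\]
By \eqref{lambda}, $\Lambda>D$. Under this scaling $2Q(w)=q\,(W,K_\eps W)$ and $E(w)-Q(w)=\eps^5E_\eps(W)$, where
\[
E_\eps(f)=\tfrac12\norm{P_\eps^{1/2}f}^2+\tfrac12(f^2,K_\eps f)+\tfrac18\eps^2\norm{f^2}^2.
\]
So $W$ minimizes $E_\eps$ over $\{f\in H^1:(f,K_\eps f)=2\}$, and $E_\eps(W)<0$ by Proposition~\ref{gap}. Equation \eqref{EL-w} becomes
\begin{equation}\label{EL-W}
(P_\eps+\Lambda K_\eps)W=-\tfrac12K_\eps(W^2)-WK_\eps W-\tfrac12\eps^2W^3.
\end{equation}
All estimates and limits below are uniform in $u\in D_q$, and limits are taken as $q\to0$.

\begin{lemma}\label{regularity}
We have $\Lambda\lesssim1$ and $\norm W^2=2+\mathcal O(\eps^2)$. For every $r\ge0$ we have $\norm W_{H^r}\lesssim1$ and
\begin{equation}\label{almost}
-\tfrac13W''+\Lambda W+\tfrac32W^2=\rho\qquad\text{with}\quad\norm\rho_{H^r}\lesssim\eps^2.
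\end{equation}
\end{lemma}

\begin{proof}
The constraint gives $\norm W^2\le2$, and Proposition~\ref{near} gives $\norm{K_\eps W}^2=q^{-1}\norm{Kw}^2\lesssim1$. Since $E_\eps(W)<0$,
\[
\norm{W'}^2\lesssim\norm{P_\eps^{1/2}W}^2\le\norm W_{L^\infty}\norm W\,\norm{K_\eps W}\lesssim\norm W_{H^1},
\]
whence $\norm W_{H^1}\lesssim1$. If $W$ is bounded in $H^{r+1}$ for an integer $r\ge0$, then the right-hand side of \eqref{EL-W} is bounded in $H^r$. The symbol on the left is at least a constant times $\langle\xi\rangle^2$, because $\Lambda>D$. So $W$ is bounded in $H^{r+2}$, and by induction in every Sobolev space. Pairing \eqref{EL-W} with $W$ gives $\Lambda\lesssim1$. The remaining claims follow by applying \eqref{operators} to the constraint and to \eqref{EL-W}.
\end{proof}

Let $a=-\min W$. Then $D<a\lesssim1$ by Proposition~\ref{near} and Lemma~\ref{regularity}. After a translation, $W(0)=-a$ and $W'(0)=0$. The soliton $\psi_a(x)=-a\sech^2(\frac12\sqrt{3a}\,x)$ has the same data at $x=0$, and direct computation shows that
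\begin{equation}\label{soliton}
\tfrac13(\psi_a')^2=\psi_a^2(a+\psi_a),\qquad
-\tfrac13\psi_a''+a\psi_a+\tfrac32\psi_a^2=0,\qquad
\norm{\psi_a}^2=2(a/\lambda_0)^{3/2}.
\end{equation}
We identify the limit of $a$ by an argument of Sz.-Nagy \cite{Nagy}.

\begin{lemma}\label{amplitude}
We have $\Lambda=a+\mathcal O(\eps^2)$ and $a\to\lambda_0$.
\end{lemma}

\begin{proof}
Multiplying \eqref{almost} by $W'$ and integrating over $(-\infty,0)$ gives $\frac12a^2(\Lambda-a)=\mathcal O(\eps^2)$, which proves the first claim.

Let $E_0(f)=\frac12\int(\frac13(f')^2+f^3)\dx$. By \eqref{operators}, $E_\eps=E_0+\mathcal O(\eps^2)$ on bounded subsets of $H^4$, and $t\psi_{\KdV}$ satisfies the constraint for some $t=1+\mathcal O(\eps^2)$. Minimality of $W$ thus gives $E_0(W)\le E_0(\psi_{\KdV})+\mathcal O(\eps^2)$. Next, $\norm W^2\le2$, and $W$ passes between $-a$ and $0$ on each half-line. Hence
\begin{align*}
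2E_0(W)+2a&\ge\int_\R\Big(\tfrac13(W')^2+W^2(a+W)\Big)\dx
\ge\frac2{\sqrt3}\int_\R|WW'|\sqrt{a+W}\dx\\
&\ge\frac4{\sqrt3}\int_0^ay\sqrt{a-y}\,\mathrm dy=\frac{16}{15\sqrt3}\,a^{5/2}.
\end{align*}
That is, $E_0(W)\ge g(a):=\frac8{15\sqrt3}a^{5/2}-a$. With $(\psi_{\KdV},\lambda_0)$ in place of $(W,a)$ each step is an equality, by \eqref{soliton} and monotonicity on the half-lines. So $E_0(\psi_{\KdV})=g(\lambda_0)$, and $g(a)\le g(\lambda_0)+\mathcal O(\eps^2)$. Since $g'(a)=(a/\lambda_0)^{3/2}-1$, this forces $a\to\lambda_0$.
\end{proof}

\begin{lemma}\label{rate}
If $q_0$ is small enough, then $|\Lambda-\lambda_0|+\norm{W-\psi_{\KdV}}_{H^r}\lesssim\eps^2$ for every $r\ge0$.
\end{lemma}

\begin{proof}
The difference $h=W-\psi_a$ is bounded in every $H^r$. It satisfies $h(0)=h'(0)=0$ and
\begin{equation}\label{ode}
-\tfrac13h''+Vh=\sigma,\qquad V=a+3\psi_a+\tfrac32h,\qquad\sigma=\rho+(a-\Lambda)W.
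\end{equation}
Here $V$ and each of its derivatives are uniformly bounded, and $\norm\sigma_{H^r}\lesssim\eps^2$. By Gr\"onwall's inequality,
\begin{equation}\label{local}
\sup_{|x|\le T}|h(x)|\le C_T\eps^2\qquad\text{for each }T>0.
\end{equation}
The $\psi_a$ decay uniformly at an exponential rate, so $(h,\psi_a)\to0$. By Lemmas~\ref{regularity} and~\ref{amplitude} and by \eqref{soliton},
\[
\norm h^2=\norm W^2-\norm{\psi_a}^2-2(h,\psi_a)\to0,
\]
and hence $\norm h_{L^\infty}^2\le\norm h\,\norm{h'}\to0$. We can therefore fix $T$ and $q_0$ so that $V\ge\lambda_0/2$ for $|x|\ge T$. Pairing \eqref{ode} with $h$ and using \eqref{local}, we obtain
\[
\tfrac13\norm{h'}^2+\tfrac12\lambda_0\norm h^2\le\norm\sigma\,\norm h+C\int_{-T}^Th^2\dx\lesssim\eps^2\norm h+\eps^4.
\]
Thus $\norm h_{H^1}\lesssim\eps^2$, and \eqref{ode} extends this to every $H^r$ by induction. It follows that $2(a/\lambda_0)^{3/2}=\norm{W-h}^2=2+\mathcal O(\eps^2)$. So $a$ and $\Lambda$ both equal $\lambda_0+\mathcal O(\eps^2)$, and $\norm{\psi_a-\psi_{\KdV}}_{H^r}\lesssim\eps^2$.
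\end{proof}

\begin{proof}[Proof of Theorem~\ref{long-wave}]
Lemma~\ref{rate} gives the expansion of $\lambda$, and $c=-1+\mathcal O(\eps^2)$. The rescaling $f\mapsto\eps^{-2}f(\eps^{-1}\cdot)$ sends $u$, $-\eta_u$ and $-v_u$ to
\[
K_\eps^{1/2}W,\qquad c^2\big(K_\eps W+\tfrac12\eps^2W^2\big),\qquad-cW,
\]
respectively. By \eqref{operators} and Lemma~\ref{regularity}, each of these is $W+\mathcal O(\eps^2)$ in $H^r$. Since $\eps^2=q^{2/3}$, the three estimates follow from Lemma~\ref{rate} once the translation is undone. Finally, $\norm u_{H^r}^2\le\eps^3\norm{K_\eps^{1/2}W}_{H^r}^2\lesssim q$.
\end{proof}

\end{document}
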